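\documentclass[12pt]{article}
\title{A short proof that NIP topological fields come from integral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Xx}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
  Johnson proved that a definable ring topology on a sufficiently
  saturated NIP field is induced by an externally definable subring.
  We give a short proof from the definitions. The main step, local
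  boundedness, takes two paragraphs: among Venn diagrams of open sets
  from a suitable definable family, choose a largest one in which every
  cell has interior, and read off a bounded neighborhood of 0. This step
  needs no saturation, type-definable groups, or linear algebra. The
  theorem itself needs only $\aleph_0$-saturation, and a variant of the
  argument extends it to \NTP{} fields.
\end{abstract}

\section{Introduction}
Throughout, $K$ is a field, possibly carrying further first-order
structure, and subrings contain 1. By a \emph{ring topology} on $K$ we
mean a topology that is Hausdorff, is not discrete, and makes
subtraction and multiplication continuous. It is \emph{definable} when
it has a uniformly definable basis of open sets, with parameters
allowed. A subset of $K$ is \emph{externally definable} when it is the
trace on $K$ of a set definable in an elementary extension.

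Subrings give rise to ring topologies in a standard way:
\begin{fact}[{\cite[Example~1.2]{PZ}}] \label{adic}
  If $R \subsetneq K$ is a subring with $\Frac(R) = K$, then the sets
  $cR$ with $c \in K^\times$ are a neighborhood basis at 0 for a ring
  topology $\tau_R$ on $K$. The non-zero ideals of $R$ are another such
  basis.
\end{fact}
We need this only as the definition of $\tau_R$. The main theorem of
Johnson's paper \cite[Theorem~4.1]{J} says that on a sufficiently
saturated NIP field, every definable ring topology has this form. The
purpose of this note is to give a simpler proof. We state the result
with the amount of saturation made explicit.
\begin{theorem}[{= Theorem~\ref{main}}] \label{intro-main}
  Suppose $K$ is NIP and $\kappa$-saturated, where $\kappa$ is infinite.
  Let $\tau$ be a definable ring topology on $K$, and let $A \subseteq K$
  have size less than $\kappa$. Then $\tau = \tau_R$ for some externally
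  definable subring $R$ with $A \subseteq R \subsetneq K$ and
  $\Frac(R) = K$.
\end{theorem}
Taking $A$ to be a small elementary substructure $K_0 \preceq K$ makes
$R$ a $K_0$-algebra, which is the additional clause in
\cite[Theorem~4.1]{J}. Expanding an NIP structure by externally
definable sets preserves NIP, by a theorem of Shelah
\cite[Corollary~3.24]{Simon}, so $R$ is an NIP domain. We refer to
\cite{J} for the applications to continuity of division, finite
breadth, and henselianity.
\begin{example}
  Some saturation is necessary. The order topology on the NIP field
  $\mathbb{R}$ is definable, but no proper subring of $\mathbb{R}$ is a
  neighborhood of 0.
\end{example}
As in \cite{J}, the proof has two steps. We describe them, and their
relation to earlier work, in Subsections~\ref{sub1} and~\ref{sub2}.

\subsection{Local boundedness} \label{sub1}
Call $B \subseteq K$ \emph{bounded} if each neighborhood of 0 contains
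$cB$ for some $c \in K^\times$, and call $\tau$ \emph{locally bounded}
if 0 has a bounded neighborhood. The difficulty of
Theorem~\ref{intro-main} lies in the following result of
\cite[Section~3]{J}:
\begin{theorem}[{= Theorem~\ref{lb}}] \label{intro-lb}
  If $K$ is NIP, then every definable ring topology on $K$ is locally
  bounded.
\end{theorem}
To our knowledge, Johnson's is the only previous proof. He passes to a
saturated model and builds a neighborhood basis of type-definable
vector spaces over a countably infinite subfield. Assuming that local
boundedness fails, he extends independent families of these spaces,
using lemmas based on the fact that a vector space over an infinite
field is not a finite union of proper subspaces. Finally, he
approximates the spaces by definable sets to contradict NIP.

We keep two of Johnson's ideas: to extend an independent family one set
at a time, and to dilate the new set until it contains a point from
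each existing cell. Our change is to require that the cells have
\emph{non-empty interior}. An open set then splits every cell as soon
as it and one disjoint translate of it both meet the interior of every
cell. This observation replaces the change of model, the subfield, the
type-definable spaces, the covering lemmas, and the approximation.

The resulting argument is a topological relative of the Baldwin--Saxl
lemma \cite{BS}. It finds a finite set $F$ and a neighborhood $W$ such
that $F \subseteq X$ implies $W \subseteq X - X$ for all $X$ in a given
family. This resembles Johnson's finite sets that ``guard'' a subgroup
in a lattice of finite rank \cite[Section~5]{dpV}.

\subsection{From a bounded neighborhood to a ring} \label{sub2}
The second step does not use NIP, and its ideas are known. Prestel and
Ziegler showed that locally bounded topologies come from subrings up to
local equivalence \cite[Theorem~2.2]{PZ}; see also
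\cite[Proposition~1.8]{dpV}. In \cite[Section~4]{dpV} and
\cite[Section~4]{J}, the ring is the union of all bounded sets
definable over a small model. We use a single chain
$U \subseteq t^{-1}U \subseteq t^{-2}U \subseteq \cdots$ instead. This
is closer to the treatment of V-topologies on $\aleph_0$-saturated
fields by Halevi, Hasson, and Jahnke \cite[Proposition~3.5]{HHJ}, who
credit Kaplan for the external definability of unions of uniformly
definable chains. We give the argument in full.

\subsection{Beyond NIP}
Using many disjoint translates in place of two gives a stronger result,
which appears to be new:
\begin{theorem}[{= Theorem~\ref{ntp} and Corollary~\ref{ntp-cor}}]
  Theorems~\ref{intro-main} and~\ref{intro-lb} remain true with \NTP{}
  in place of NIP.
\end{theorem}
This is proved in Section~\ref{sec-ntp}, which is not needed for the
NIP case.

\section{Bounded sets and cells}
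For $X, Y \subseteq K$, the sets $X+Y$, $X-Y$, and $X \cdot Y$ are
formed elementwise. Neighborhoods need not be open. In a ring topology,
the maps $x \mapsto b + cx$ with $c \ne 0$ are homeomorphisms. It is
immediate from the definition that subsets and dilates of bounded sets
are bounded, and that the dilates $cU$ ($c \in K^\times$) of a bounded
neighborhood $U$ of 0 form a neighborhood basis at 0.
\begin{lemma} \label{finite}
  In a ring topology on $K$, every finite set $F$ is bounded.
\end{lemma}
\begin{proof}
  If $N$ is a neighborhood of 0, then so is $\{c : cF \subseteq N\}$,
  by continuity. As the topology is not discrete, this set has a
  non-zero element.
\end{proof}

The \emph{cells} of a sequence $X_1,\ldots,X_n \subseteq K$ are the
$2^n$ sets
\begin{equation*}
  \{x \in K : \text{for all } i \le n,\ x \in X_i \iff i \in S\},
  \qquad S \subseteq \{1,\ldots,n\}.
\end{equation*}
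The empty sequence has the single cell $K$. A sequence is
\emph{independent} if all its cells are non-empty. We use NIP only
through its definition \cite[Section~2.1]{Simon}: in any uniformly
definable family, the lengths of independent sequences have a finite
bound.

\section{Local boundedness}
\begin{theorem} \label{lb}
  If $K$ is NIP, then every definable ring topology on $K$ is locally
  bounded.
\end{theorem}
\begin{proof}
  Let $\Bb$ be a uniformly definable basis of open sets. The family
  $\Xx = \{cV : c \in K^\times,\ V \in \Bb\}$ is also uniformly
  definable. By NIP, there is a longest sequence
  $X_1,\ldots,X_n \in \Xx$, possibly empty, all of whose cells have
  non-empty interior. Pick an interior point $a_P$ of each cell $P$,
  and an open set $W \ni 0$ such that $a_P + W \subseteq P$ for every
  $P$. We show that $W$ is bounded.

  Given a neighborhood $N$ of 0, take $V \in \Bb$ with $0 \in V$ and
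  $V - V \subseteq N$. By Lemma~\ref{finite}, there is $c \in K^\times$
  such that $X = c^{-1}V$ contains all the points $a_P$. Suppose some
  $w \in W$ lies outside $X - X$. Then the open sets $X$ and $w + X$
  are disjoint. Both meet the interior of every cell $P$, the first at
  $a_P$ and the second at $a_P + w$. Hence $P \cap X$ and
  $P \setminus X$ have non-empty interior for every $P$, and the
  sequence $X_1,\ldots,X_n,X$ contradicts the maximality of $n$.
  Therefore $W \subseteq X - X$, and $cW \subseteq V - V \subseteq N$.
\end{proof}

\section{The main theorem}
\begin{theorem} \label{main}
  Suppose $K$ is NIP and $\kappa$-saturated, where $\kappa$ is infinite.
  Let $\tau$ be a definable ring topology on $K$, and let $A \subseteq K$
  have size less than $\kappa$. Then $\tau = \tau_R$ for some externally
  definable subring $R$ with $A \subseteq R \subsetneq K$ and
  $\Frac(R) = K$.

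  In particular, $R$ can be chosen to be a $K_0$-algebra, for any given
  $K_0 \preceq K$ of size less than $\kappa$.
\end{theorem}
\begin{proof}
  Theorem~\ref{lb} gives a bounded neighborhood of 0, and inside it a
  definable one, $U$. By Lemma~\ref{finite} and saturation, some
  $d \in K^\times$ satisfies $da \in U$ for all $a \in A \cup \{1\}$.
  After replacing $U$ by $d^{-1}U$, we have
  $A \cup \{0,1\} \subseteq U$.

  Choose a neighborhood $V$ of 0 with
  $V \cdot V - V \cdot V \subseteq U$, and $c \in K^\times$ with
  $cU \subseteq V$. Setting $t = c^2$, we get
  \begin{equation*}
    U \cdot U - U \cdot U \subseteq t^{-1}U.
  \end{equation*}
  Since $0, 1 \in U$, the left side contains $U$, $U - U$, and
  $U \cdot U$. The sets $U_n = t^{-n}U$ therefore satisfy
  \begin{equation*}
    U_n \subseteq U_{n+1}, \qquad
    U_n - U_n \subseteq U_{n+1}, \qquad
    U_n \cdot U_n \subseteq U_{2n+1}.
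  \end{equation*}
  So $R = \bigcup_{n < \omega} U_n$ is a subring containing $U$, and
  hence $A$.

  Consider the following first-order conditions on a variable $y$:
  \begin{gather}
    y \ne 0 \text{ and } yU_n \subseteq U, \text{ for each } n < \omega;
    \label{in} \\
    yb \notin U, \text{ for each } b \in K \setminus R. \label{out}
  \end{gather}
  Any finitely many of them hold for $y = t^m$ with $m$ large. By
  compactness, all of them hold for some $y^*$ in an elementary
  extension $K^*$. If $U^*$ is the interpretation of $U$ in $K^*$, then
  $R = \{x \in K : y^*x \in U^*\}$, so $R$ is externally definable. The
  conditions (\ref{in}) alone involve only $t$ and the finitely many
  parameters defining $U$. By saturation they hold for some $e \in K$,
  and then $U \subseteq R \subseteq e^{-1}U$.

  Thus $R$ is a bounded neighborhood of 0, and its dilates form a
  neighborhood basis at 0 for $\tau$. Since $\tau$ is Hausdorff,
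  $R \ne K$. For any $x \in K$, Lemma~\ref{finite} applied to $\{1,x\}$
  gives $r \ne 0$ with $r, rx \in R$. Hence $\Frac(R) = K$, and
  $\tau = \tau_R$.
\end{proof}

\section{\texorpdfstring{\NTP}{NTP2} fields} \label{sec-ntp}
An \emph{$n \times m$ pattern} in a family $\Xx$ of subsets of $K$ is
an array $(X_{i,j} : 1 \le i \le n,\ 1 \le j \le m)$ of members of
$\Xx$ such that
\begin{itemize}
\item the entries of each row are pairwise disjoint, and
\item the set $P_f = \bigcap_{i=1}^n X_{i,f(i)}$ is non-empty for every
  function $f : \{1,\ldots,n\} \to \{1,\ldots,m\}$.
\end{itemize}
When $n = 0$, the only set $P_f$ is $K$. If $K$ is \NTP{} and $\Xx$ is
uniformly definable, then for some $m \ge 1$ there is no $m \times m$
pattern in $\Xx$. Indeed, otherwise compactness gives an infinite array
witnessing the tree property of the second kind. See \cite{CKS} for
background. The next proof parallels the passage from the
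Baldwin--Saxl lemma to the \NTP{} chain condition of Chernikov, Kaplan,
and Simon in that paper.
\begin{theorem} \label{ntp}
  If $K$ is \NTP{}, then every definable ring topology on $K$ is
  locally bounded.
\end{theorem}
\begin{proof}
  Let $\Bb$ be a uniformly definable basis of open sets, and let
  $\Xx = \{b + cV : b \in K,\ c \in K^\times,\ V \in \Bb\}$. Fix $m$
  such that $\Xx$ has no $m \times m$ pattern. Deleting rows from a
  pattern leaves a pattern, so there is an $n \times m$ pattern in
  $\Xx$ with $n \ge 0$ maximal. Its sets $P_f$ are open. Pick points
  $a_f \in P_f$ and an open set $W \ni 0$ such that
  $a_f + W \subseteq P_f$ for every $f$. We show that $W$ is bounded.

  Given a neighborhood $N$ of 0, take $V \in \Bb$ with $0 \in V$ and
  $V + V \cdot (V - V) \subseteq N$. By Lemma~\ref{finite}, there is
  $c \in K^\times$ such that $X = c^{-1}V$ contains all the points
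  $a_f$. For $w \in W$, the translate $w + X$ meets every $P_f$, at
  $a_f + w$. No $m$ of these translates can be pairwise disjoint, as
  they would add a row to the pattern. So there is a finite set
  $E \subseteq W$, maximal such that the sets $e + X$ with $e \in E$
  are pairwise disjoint. For each $w \in W$, the set $w + X$ meets one
  of them. Hence $W \subseteq E + (X - X)$.

  By Lemma~\ref{finite} again, there is a non-zero $d \in V$ with
  $dcE \subseteq V$. Then
  \begin{equation*}
    dcW \subseteq dcE + d(V - V) \subseteq V + V \cdot (V - V)
    \subseteq N. \qedhere
  \end{equation*}
\end{proof}
\begin{corollary} \label{ntp-cor}
  Theorem~\ref{main} holds with \NTP{} in place of NIP.
\end{corollary}
\begin{proof}
  Its proof used NIP only to obtain a bounded neighborhood of 0, which
  Theorem~\ref{ntp} now supplies.
\end{proof}
\begin{remark}
  Shelah's theorem on externally definable sets concerns NIP
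  structures. We do not claim that the pair $(K,R)$ in
  Corollary~\ref{ntp-cor} is \NTP.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BS}
John T. Baldwin and Jan Saxl.
\newblock Logical stability in group theory.
\newblock \emph{J. Austral. Math. Soc. Ser. A}, 21:267--276, 1976.

\bibitem{CKS}
Artem Chernikov, Itay Kaplan, and Pierre Simon.
\newblock Groups and fields with \NTP.
\newblock \emph{Proc. Amer. Math. Soc.}, 143:395--406, 2015.

\bibitem{HHJ}
Yatir Halevi, Assaf Hasson, and Franziska Jahnke.
\newblock Definable V-topologies, Henselianity and NIP.
\newblock \emph{J. Math. Log.}, 20, 2020. arXiv:1901.05920.

\bibitem{dpV}
Will Johnson.
\newblock Dp-finite fields V: topological fields of finite weight.
\newblock arXiv:2004.14732, 2020.

\bibitem{J}
Will Johnson.
\newblock Translating between NIP integral domains and topological fields.
\newblock arXiv:2504.10927, 2025.

\bibitem{PZ}
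Alexander Prestel and Martin Ziegler.
\newblock Model-theoretic methods in the theory of topological fields.
\newblock \emph{J. Reine Angew. Math.}, 299/300:318--341, 1978.

\bibitem{Simon}
Pierre Simon.
\newblock \emph{A Guide to NIP Theories}.
\newblock Lecture Notes in Logic 44. Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
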